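# Fluctuation theorem in anharmonic quantum heat conduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat carried in a time $\tau$ by a quantum chain of anharmonic oscillators between two Ohmic reservoirs. The potential is harmonic plus a bounded smooth term of arbitrary size, as in Frenkel–Kontorova and Josephson chains. For every chain length, reservoir coupling and pair of distinct positive temperatures, we prove that the long-time generating function of the heat exists and is analytic, strictly convex and Gallavotti–Cohen symmetric. The heat therefore has a large deviation function, which obeys the steady state fluctuation theorem on an interval reaching beyond the mean current. The proof turns the Keldysh series into a one-dimensional gas with complex weights and shows that its transfer operator has a simple leading eigenvalue.

---

The steady state fluctuation theorem (SSFT) is one of the few exact statements available far from equilibrium [1]. In heat conduction it concerns the heat $Q$ passed in a long time $\tau$ between baths at inverse temperatures $\beta_L<\beta_R$. It asserts that $P(Q\approx q\tau)\sim e^{\tau h(q)}$ and that

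$$h(q)-h(-q)=\mathcal A q,\qquad \mathcal A=\beta_R-\beta_L .\tag{1}$$

The symmetry comes from time reversal. The existence of $h$ is a dynamical property that has to be proved model by model. For classical anharmonic chains this was done by Rey-Bellet and Thomas [2].

Saito and Dhar [3] computed the generating function of the quantum harmonic chain and found that (1) has no quantum correction. Ref. [4] recovered their formula from two-time energy measurements. Nonlinearity was examined in [3] only by classical simulation.

Less is known for nonlinear quantum conductors. Finite-time relations hold generally [5], and Andrieux et al. [6] deduced the long-time symmetry assuming that the limiting generating function exists. The symmetry has been checked to first order in a quartic potential [7], and within approximate treatments of the spin-boson model [8]. Existence and analyticity have been proved for finite-level systems weakly coupled to Bose or Fermi reservoirs [9,10]. For anharmonic quantum oscillators, convergent Dyson series give relaxation results, but only for perturbations too small to destroy convexity [11].

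Here we prove (1) for anharmonic quantum chains with no small parameter. To our knowledge it had not been proved for such chains even at weak anharmonicity.

***Model.—*** Set $\hbar=k_B=1$ and absorb the masses into the coordinates $x=(x_1,\dots,x_N)$. The Hamiltonian is that of [3] with an added potential $V$:

$$H=H_0+V(x)+\sum_{a=L,R}(H_a-x_a\eta_a),\qquad H_0=\tfrac12p^2+\tfrac12x\cdot Kx .$$

Here $x_L=x_1$ and $x_R=x_N$. Each $H_a$ is a bath of free oscillators, whose force $\eta_a$ has spectral function $J_a$. The matrix $K=K_0+\sum_a\Pi_a\frac2\pi\int_0^\infty J_a\,d\omega/\omega$ contains the usual counterterms, with $\Pi_a$ the projector on the contact site. We assume:

- $K_0$ is positive definite and tridiagonal, with nonzero nearest-neighbour entries.
- $J_a$ is odd, holomorphic and $O(|\omega|^{-3})$ in a strip around the real axis, and $J_a(\omega)/\omega>0$ for all real $\omega$. An example is $J\propto\omega e^{-\omega^2/\Omega^2}$.
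- $V(x)=\int e^{ik\cdot x}\mu(dk)$ is real, and $\int e^{c|k|}|\mu|(dk)<\infty$ for all $c$. Dropping a constant, $\mu(\{0\})=0$.

This allows on-site and bond cosines of any amplitude, and any polynomial times a Gaussian. The total potential may have many wells.

The initial state is $\rho\propto e^{-\beta_0H_0-\beta_LH_L-\beta_RH_R}$, with any $\beta_0>0$. As in [4,6,9], the bath energies are measured at times $0$ and $\tau$, and the steady regime is the limit $\tau\to\infty$. The continuum limit of the baths is taken first. Let $Q_L$ be the energy lost by the left bath and $Q_R$ the energy gained by the right one. With $\theta H=\theta_LH_L+\theta_RH_R$,

$$Z_\tau(\theta)=\langle e^{\theta_LQ_L-\theta_RQ_R}\rangle=\mathrm{Tr}\,[e^{-\theta H}e^{-iH\tau}e^{\theta H}\rho\,e^{iH\tau}],$$

for $\theta$ in $\Theta=[0,\beta_L)\times[0,\beta_R)\setminus\{0\}$.

**Theorem.** *(i) There is a real analytic, strictly convex function $\mathcal G$ on $(-\beta_L,\beta_R)$, with $\mathcal G(0)=0$, such that for all $\theta\in\Theta$*

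$$\lim_{\tau\to\infty}\tau^{-1}\ln Z_\tau(\theta)=\mathcal G(\theta_R-\theta_L),\qquad \mathcal G(\chi)=\mathcal G(\mathcal A-\chi).\tag{2}$$

*(ii) The mean current is $\bar q=-\mathcal G'(0)>0$.*

*(iii) Let $h(q)=\inf_\chi[\mathcal G(\chi)+\chi q]$, which obeys (1), and let $q_*=-\lim_{\chi\downarrow-\beta_L}\mathcal G'(\chi)\in(\bar q,\infty]$. For $|q|<q_*$,*

$$\lim_{\epsilon\downarrow0}\lim_{\tau\to\infty}\tau^{-1}\ln P\big(|Q_L/\tau-q|<\epsilon,\ |Q_R/\tau-q|<\epsilon\big)=h(q),\tag{3}$$

*where the inner limit may be the upper or the lower one. The same holds for $Q_R$ alone if $-q_*<q<\bar q$, and for $Q_L$ alone if $\bar q<q<q_*$.*

We start with a simple bound. The retarded Green's function $G^r(\omega)$ of the harmonic chain has no pole in the closed upper half plane. Indeed $K_0>0$, and an undamped mode would vanish at a contact and hence everywhere. So $G^r$ decays exponentially in time. Since $\nabla V$ is bounded, the quantum Langevin equation then shows that $x,p,\eta_a$ have second moments bounded uniformly in time. The same bounds hold if $V(x)$ is replaced by any moving potential $V(x+z(s))$. From

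$$H_a(\tau)-H_a=[x_a\eta_a]_0^\tau-\int_0^\tau p_a\eta_a\,ds\tag{4}$$

and energy conservation we get $\langle Q_a\rangle=O(\tau)$ and $\langle Q_L-Q_R\rangle=O(1)$. Jensen's inequality and convexity give, for $0<\epsilon\le1\le\tau$,

$$-c\,\epsilon\tau\le\ln Z_\tau(\epsilon\theta)\le\epsilon\ln Z_\tau(\theta).\tag{5}$$

***Statistics of heat transfer.—*** Expanding $e^{-iH\tau}$ in $V$ gives harmonic evolutions interrupted by kicks $e^{ik_j\cdot x}$ at ordered times $s_j$. They are summed with the complex measure $\nu=\sum_n\prod_{j\le n}(-i)\mu(dk_j)ds_j$. This is the real-time Coulomb gas representation [12].

We encode the kicks on the two Keldysh branches in an $\mathbb R^{2N}$-valued atomic measure $\kappa=(k^+,-k^-)$, of size $|\kappa|=\sum|k_j|$. Put $m=\nu\otimes\bar\nu$, and let $Z^0_\tau$ be the generating function at $V=0$. Wick's theorem gives

$$\Xi_\tau\equiv Z_\tau/Z^0_\tau=\int m(d\kappa)\,W_I(\kappa),\qquad W_I=e^{-\kappa C_I\kappa/2},\tag{6}$$

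where $C_I$ is the harmonic contour Green's function on $I=[0,\tau]$ in the presence of $\theta$.

If $U(k)$ is the kicked evolution, then for finite baths $Z^0_\tau W_I=\mathrm{Tr}[e^{-\theta H}U(k^+)e^{\theta H}\rho\,U(k^-)^\dagger]$. This has two consequences.

- *Positivity.* $W_I$ is a positive semidefinite kernel in $(k^+,k^-)$.
- *Stability.* $|W_I|\le1$. Indeed the trace is bounded uniformly in $\kappa$, and scaling $\kappa$ then forces $\mathrm{Re}\,\kappa C_I\kappa\ge0$.

The standard elimination of the baths [4,12] gives $C_I=D_I^{-1}$. Here $D_I$ is the restriction to $I$ of $D=i\sigma_z(\partial_s^2+K)+\Sigma*$, where $\sigma_z$ acts on the branch index and

$$\Sigma(s)=\sum_a\Pi_a\begin{pmatrix}c_a(|s|)&-c_a(-s-i\theta_a)\\-c_a(s-i\theta_a)&c_a(-|s|)\end{pmatrix},\qquad c_a(s)=\int\frac{d\omega}{\pi}\frac{J_a(\omega)e^{-i\omega s}}{1-e^{-\beta_a\omega}} .$$

The kernel $\Sigma$ decays exponentially. Cyclicity of the trace supplies boundary conditions on $Y=(y,\dot y)$:

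$$Y^-(\tau)=Y^+(\tau),\qquad Y^-(0)=\Phi(i\beta_0)Y^+(0),\tag{7}$$

where $\Phi(t)$ is the classical flow of $H_0$. Finally,

$$\nabla_\theta\ln Z^0_\tau=-\tfrac12\iint_{I^2}\mathrm{tr}\,[\nabla_\theta\Sigma(s-s')\,C_I(s',s)]\,ds\,ds'.\tag{8}$$

***Decay of the Green's function.—*** Now let $I$ be an interval, a half line or $\mathbb R$, with (7) imposed at its finite ends. Write $C=C_{\mathbb R}$ and $W=W_{\mathbb R}$. We show that $D_I$ is invertible and that, for some $\gamma>0$,

$$|C_I(s,s')|\lesssim e^{-2\gamma|s-s'|},\qquad |(C_I-C_{I'})(s,s')|\lesssim e^{-2\gamma(|s-s'|+\mathrm{dist})}.\tag{9}$$

Here dist is the distance from $s'$ to the endpoints not shared by $I$ and $I'$. The bounds also hold for $\partial_s$. They are uniform in long intervals and locally uniform in $\theta\in\Theta$.

Bath $a$ contributes to the Hermitian part of the Fourier transform $\hat\Sigma$ the matrix

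$$\frac{J_a(\omega)}{\sinh(\beta_a\omega/2)}\begin{pmatrix}\cosh\frac{\beta_a\omega}2&-\cosh[(\frac{\beta_a}2-\theta_a)\omega]\\-\cosh[(\frac{\beta_a}2-\theta_a)\omega]&\cosh\frac{\beta_a\omega}2\end{pmatrix}\ge0.\tag{10}$$

It is strictly positive for $\omega\neq0$ when $\theta_a>0$.

In $\mathrm{Re}\int_I y^\dagger Dy$ the differential part leaves only boundary terms. Consider a normal mode of $H_0$ with frequency $\Omega$, in which $Y^+$ has positive and negative frequency amplitudes $\alpha,\alpha'$. By (7) its boundary term is zero at the right end, and at the left end it is

$$\Omega\big[|\alpha|^2(e^{2\beta_0\Omega}-1)+|\alpha'|^2(1-e^{-2\beta_0\Omega})\big]\ge0.$$

So $D_Iy=0$ forces $y^\pm$ to vanish at one contact, and the chain equations then give $y=0$. The same argument shows that $\hat D(\omega)$ is invertible for real $\omega\ne0$. At $\omega=0$, adding the two rows gives $K_0(y^+-y^-)=0$, and then $K_0y^+=0$. Thus $D_{\mathbb R}$ is invertible from the Sobolev space $H^2$ to $L^2$.

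All of this remains true with $\Sigma*$ replaced by $t\,\Sigma*+(1-t)$, for $0\le t\le1$. On a half line, cutting $y$ off near the endpoint and using the inverse on $\mathbb R$ bounds $\|y\|_{H^2}$ by a multiple of $\|D_Iy\|$ plus a compact term. The operators are therefore semi-Fredholm, with index independent of $t$. At $t=0$ there are $2N$ decaying solutions and $2N$ boundary conditions, so the index is zero. Being injective, $D_I$ is invertible.

On $[0,\tau]$ the index is also zero. A partition of unity varying on the scale $\tau$ has commutators $O(1/\tau)$ with $D$. The half-line bounds therefore give a uniform bound on $D_I^{-1}$.

Conjugating $D_I$ by a slowly varying exponential weight, constant near the endpoints, changes it only slightly. So $D_I^{-1}$ is also bounded in exponentially weighted norms [13]. Subtract from $C_I(\cdot,s')$ a locally supported function with the required kink at $s'$. The remainder has an exponentially localized $L^2$ source, and Sobolev's inequality gives the first bound in (9).

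For the second bound, cut $C_I(\cdot,s')$ off near the unshared endpoints. It then solves the equation on $I'$ up to an error exponentially small in dist. Take the geometric mean of the resulting estimate and the first bound, and decrease $\gamma$.

These facts justify the continuum limit. The operator $D_{[0,\tau]}$ depends continuously on $\Sigma$, and it is invertible at $\theta=0$ too, where its equations are of Volterra type. Hence (6) and (8) converge. Bounded means and one-sided exponential moments make the laws of $(Q_L,Q_R)$ tight. Since $(1+\epsilon)\theta\in\Theta$ for small $\epsilon$, uniform integrability identifies $Z_\tau$ with the Laplace transform of the limiting law. Positivity and stability pass to this limit, and by (9) to infinite $I$.

By (8) and (9), locally uniformly in $\Theta$,

$$\nabla\ln Z_\tau^0=-\frac{\tau}{4\pi}\int\nabla\ln\det\hat D(\omega)\,d\omega+O(1).\tag{11}$$

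Integrate from $\epsilon\theta$ to $\theta$ and use (5) with $\epsilon\to0$. This shows that $\mathcal G_0(\theta)=\lim\tau^{-1}\ln Z^0_\tau$ exists. It is the harmonic function of [3,4]. Using (5) again, $\Xi_\tau\ge r_0^\tau$ for some $r_0\in(0,1)$ and all large $\tau$.

***Transfer operator.—*** The weights in (6) are complex and the number of kicks per unit time is unbounded. We therefore cut the time axis only where few kicks have recently occurred. This adapts the transfer operator and renewal methods of [14].

Divide time into unit cells, and regard a configuration on $\ell$ cells as a word with letters $\kappa_1,\dots,\kappa_\ell$. Define a queue by $w_0=0$ and $w_j=(w_{j-1}+|\kappa_j|-\Lambda)_+$. Call the word

- *closed* if $w_\ell=0$;
- *open* if $w_1,\dots,w_\ell>0$;
- *prime* if it closes for the first time at $\ell$.

Every word is uniquely a sequence of primes followed by a possibly empty open word. The last $j$ letters of a closed word have total size at most $\Lambda j$. Prime and open words have size at least $\Lambda(\ell-1)$.

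Let $M(c)=\int_{\rm cell}e^{c|\kappa|}|m|(d\kappa)$, which is finite. Fix $\Lambda$ so large that $\delta=M(4)e^{-\Lambda}<r_0/8$. Chebyshev's inequality gives

$$\int_{|\kappa|\ge\Lambda(\ell-1)}|m|(d\kappa)\,e^{\sum_jc_j|\kappa_j|}\le e^{-\Lambda(\ell-1)}\prod_jM(1+c_j)\lesssim\delta^\ell,\tag{12}$$

provided the $c_j$ are bounded and only boundedly many exceed $3$.

The past acts on the future through a field $u:[0,\infty)\to\mathbb C^{2N}$. We take $u$ in the completion of the smooth compactly supported functions in the norm $\sup_se^{\gamma s}(|u|+|\dot u|)$. Let $\mathcal H_b$ be the closed span, in the supremum norm on the ball $\|u\|\le b$, of the functions $e^{u\cdot\zeta}$. Here $\zeta$ is any finite real configuration at positive times, called a *future*. Elements of $\mathcal H_b$ are holomorphic, and so Lipschitz on smaller balls.

With $\sigma_\ell$ the time shift by $\ell$, define

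$$R_\ell f(u)=\int_{{\rm prime},\,\ell}m(d\kappa)\,W(\kappa)\,e^{u\cdot\kappa}f\big(\sigma_\ell(u-C\kappa)\big).$$

For closed words, (9) gives $\|\sigma_\ell C\kappa\|\le c\Lambda$. Choose $b$ with $e^{-\gamma}b+c\Lambda\le b-1$. Then $R_\ell$ maps $\mathcal H_{b-1}$ to $\mathcal H_b$. By stability and (12), $\|R_\ell\|\lesssim\delta^\ell$.

The transfer operator acts on sequences $F_j\in\mathcal H_b$, with norm $\sum_{j\ge0}(2\delta)^{-j}\|F_j\|$, by

$$(TF)_j=F_{j+1}+R_{j+1}F_0 .$$

Write $\kappa\zeta$ for the word $\kappa$ followed by $\zeta$, and put

$$F(\zeta)_j(u)=\int_{{\rm open},\,j}m(d\kappa)\,W(\kappa\zeta)\,e^{u\cdot(\kappa\zeta)}.$$

An open word plus one letter is open or prime, so $TF(\zeta)=\int_{\rm cell}m(d\kappa)F(\kappa\zeta)$. Hence $(T^nF(\zeta))_0(u)$ is the unrestricted sum over $n$ cells.

We also need inhomogeneous versions, with $C_I$ in place of $C$ or with an extra factor $e^{y\cdot\kappa}$ from a decaying external field $y$. Define $T_j$ by making these changes in each $R_\ell$, for words on $[j-\ell,j)$. Fields are continued smoothly beyond the right end of $I$. Terms protruding from its left end are never used and are left unchanged.

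Stability gives $|W_I-W|\le|\kappa(C_I-C)\kappa|/2$. By (9), (12) and the Lipschitz property, $\|T_j-T\|$ decays exponentially away from the ends of $I$. The part due to a rapidly decreasing $y$ decreases rapidly.

For $n=\lfloor\tau\rfloor$ we have $\Xi_\tau=(T_1\cdots T_nF)_0(0)$, with a bounded $F$ that contains the incomplete last cell. Since $\sum_j\|T_j-T\|$ is bounded, the spectral radius $r$ of $T$ satisfies $r\ge r_0>8\delta$.

*Spectral gap.* Let $R(z)=\sum z^\ell R_\ell$ and $(1-R(z))^{-1}=\sum z^nS_n$. Then $S_n$ is given by the formula for $R_n$ with "prime" replaced by "closed", and $\|S_n\|\lesssim(r+\epsilon)^n$. Splitting off the last prime shows that this bound also holds from $\mathcal H_{b-1}$ to $\mathcal H_b$.

Define $S_n'$ by deleting $\sigma_nu$ from the argument of $f$. Then $S_n'f(u)=S_n[f(\cdot-\sigma_nu)](u)$, so

$$\|S_n-S_n'\|\lesssim e^{-\gamma n}(r+\epsilon)^n.$$

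Moreover $S_n'$ is compact. It integrates the fixed Bochner-integrable function $\kappa\mapsto e^{u\cdot\kappa}\in\mathcal H_b$ against a scalar density bounded by $\|f\|$, and simple functions give finite-rank approximations.

Thus $\sum z^n(S_n-S_n')$ is holomorphic in a disc of radius greater than $1/r$. It inverts $1-R(z)$ modulo compact operators for small $z$, and so throughout such a disc by analytic continuation. A holomorphic Fredholm family that is invertible somewhere has a meromorphic inverse with finite-rank principal parts [15].

For $|\lambda|>2\delta$, solving $(\lambda-T)F=F'$ reduces to $(1-R(1/\lambda))F_0=\sum_j\lambda^{-j-1}F'_j$. So the spectrum of $T$ on $|\lambda|=r$ belongs to a finite-dimensional spectral subspace $X$, and the rest lies in a smaller disc.

Let $P$ be the projection on $X$ and $\hat T=T/r$. Powers of $\hat T$, and on $X$ also negative powers, grow at most polynomially. On $X$, a matrix element of $\hat T^n$ that tends to zero as $n\to\infty$ vanishes for all $n\in\mathbb Z$.

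*Boundary vectors.* Let $Z_n(\xi,\zeta)=\int m(d\kappa)W(\xi\kappa\zeta)$ be the sum over $n$ cells between a finite *past* $\xi$ and a future $\zeta$. Treat $\xi$ as one extra letter, and split at the first closing time $i$. The first block defines a functional $a_i(\xi)$ on $\mathcal H_b$, of norm at most $e^{|\xi|}\delta^i$. Put $|\zeta\rangle=PF(\zeta)$ and $\langle\xi|v=\sum_ia_i(\xi)(T^{-i}v)_0$ for $v\in X$. Then, for some $\epsilon>0$,

$$r^{-n}Z_n(\xi,\zeta)=\langle\xi|\hat T^n|\zeta\rangle+O(e^{-\epsilon n+|\xi|+b|\zeta|}).\tag{13}$$

The vectors $|\zeta\rangle$ span $X$. Their span is invariant, so otherwise some eigenfunctional $\varphi F=\sum_j\lambda^{-j}\varphi_0F_j$, with $|\lambda|=r$, would annihilate every $F(\zeta)$. The function $\psi(\zeta)=\varphi_0F(\zeta)_0$ would then obey

$$\psi(\zeta)=-\sum_{j\ge1}\lambda^{-j}\int_{{\rm open},\,j}m(d\kappa)\,\psi(\kappa\zeta).$$

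Iterate this $n$ times. A total length $\ell$ has at most $2^\ell$ compositions, so (12) gives $|\psi(\zeta)|\lesssim\sum_{\ell\ge n}(2\delta/r)^\ell\to0$. Since exponentials span $\mathcal H_b$, we get $\varphi_0=0$, a contradiction.

The functionals $\langle\xi|$ span $X^*$. For $u$ supported in $[0,\ell]$, the first $\ell$ cells can be regarded as a past. Comparing asymptotics by (13) gives

$$(T^\ell v)_0(u)=\int m(d\kappa)\,e^{u\cdot\kappa}\langle\kappa|v,\qquad v\in X.$$

If every $\langle\xi|$ annihilates $v$, the left side vanishes for all large $\ell$, hence for all $\ell$, and by density for all $u$. The definition of $T$ then gives $v=0$.

*External fields.* For rapidly decreasing $y$ on $\mathbb R$, define an operator on $X$ by

$$G[y]=\lim_{n\to\infty}\hat T^{-n}P\,\hat T_{-n+1}\cdots\hat T_n\,P\hat T^{-n}.$$

To see that it exists, expand in $E_j=\hat T_j-\hat T$. The series is dominated by $\exp[c\sum_j(1+|j|)^d\|E_j\|]$ for a fixed $d$. This also shows that $G[y]$ is entire in $y$, and continuous in a polynomially weighted supremum norm.

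Terms containing an $E_j$ with $|j|>n/2$ are $O(n^{-\infty})$. In the other terms the outer powers of $\hat T$ may be projected on $X$. So for $n\le n'\le2n^2$ the sum over $[-n,n']$ in the field $y$ satisfies

$$r^{-n-n'}Z_{[-n,n']}[y](\xi,\zeta)=\langle\xi|\hat T^nG[y]\hat T^{n'}|\zeta\rangle+O(n^{-\infty})\,e^{c(|\xi|+|\zeta|)}.\tag{14}$$

***The leading eigenvalue.—*** We now prove that $\dim X=1$. The argument is of the Perron–Frobenius type used for positive maps [16]. Irreducibility comes from the fact that a large classical displacement of the chain averages $V$ to zero.

Let $\mathcal Y$ consist of the paths $z$ that decrease rapidly together with two derivatives and satisfy $(\ddot z+Kz)_n=0$ for $1<n<N$. These are the motions that can be driven from the contacts.

*Step 1. On the line or a half line, the closed complex span of the columns of $C_I^{-+}(\cdot,s')$, $s'\in I$, contains $\mathcal Y$.* The closure is taken in any polynomially weighted supremum norm.

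By the Hahn–Banach theorem, it suffices to show that a polynomially growing measure $\lambda$ annihilating these columns also annihilates $\mathcal Y$. Let $\psi=C_I(0,\lambda)$, extended by zero outside $I$. Since $C_I$ is symmetric, $\psi^+=0$. The upper row of $D_I\psi=(0,\lambda)$ then says that $\Sigma^{+-}*\psi^-=0$ on $I$.

Because $\theta_a<\beta_a$, this convolution is the continuous boundary value of a function holomorphic in a strip. It therefore vanishes on all of $\mathbb R$. The contact entries of $\hat\Sigma^{+-}$ are smooth and nowhere zero, so $\psi^-$ vanishes at the contacts.

The lower row now reads $\lambda=-i(\partial_s^2+K)\psi^-$. There are no boundary terms, by (7) and $\psi^+=0$. Integration by parts gives $\int z\cdot d\lambda=0$ for $z\in\mathcal Y$.

*Step 2. If $\varphi\in X^*$, $v\in X$ and $\varphi G[y]v=0$ for all $y\in\mathcal Y\times\mathcal Y$, then $\varphi=0$ or $v=0$.*

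For an integer $g$, let $z_1(s)=\exp[-1/(g^2-s^2)]$ on $(-g,g)$ and zero elsewhere. Determine $z_2,\dots,z_N$ from $(\ddot z+Kz)_n=0$ for $n<N$. Then $z\in\mathcal Y$, and $z_n$ is a constant-coefficient differential operator of order $2n-2$ applied to $z_1$. So for $k\ne0$ the function $k\cdot z$ is analytic and nonconstant on $(-g,g)$.

Add $i(tz,t'z)$ to $y$ and take the mean over all real $t,t'$. The added field contributes only phases, so (14) is uniform in $t,t'$. The mean removes almost every configuration with a kick in $(-g,g)$. Hence $\varphi G^g[y]v=0$, where $G^g$ is defined with these cells empty.

Place any future $\zeta$ with its origin at $-g$, and any past $\xi$ with its origin at $g$. Choose $y=-C\zeta$ for $s\le-g$ and $y=-C\xi$ for $s\ge g$. Both pieces solve the interior equations. They can be joined to an element of $\mathcal Y\times\mathcal Y$, because a harmonic chain is controllable from its end.

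Kicks to the left of the gap now see the boundary $\zeta$, and kicks to its right see $\xi$. Words that cross the whole gap contribute $O(2^{-g})$ in norm, and primes starting inside it are single empty letters. Apart from the crossing words, the $2g$ gap steps therefore send $F$ to the vector with components

$$\int_{{\rm open},\,j}m(d\kappa)\,W(\kappa)\,e^{(u+y)\cdot\kappa}F_0\big(\sigma_{j+2g}(u-C\kappa)\big),$$

restricted to words that close in the gap. As $g\to\infty$, (12) and the Lipschitz property let us drop this restriction and replace the last factor by $F_0(0)$, with convergence in operator norm. The two sides decouple. Identifying each of them by (13),

$$r^{2g}\,\hat T^gG^g[y]\hat T^g\longrightarrow\frac{|\zeta\rangle\langle\xi|}{W(\zeta)W(\xi)}.\tag{15}$$

Suppose that $\varphi$ and $v$ are nonzero. Normalize $\varphi\hat T^{-g}$ and $\hat T^{-g}v$, and take subsequential limits $\varphi'$ and $v'$. Then $\varphi'|\zeta\rangle\langle\xi|v'=0$ for all $\zeta,\xi$. This contradicts the two spanning properties.

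*Step 3. Strict positivity.* Let $A$ be a complex measure on single-branch pasts, with all exponential moments. Put

$$\langle A|=\iint A(dk^+)\bar A(dk^-)\,\langle (k^+,-k^-)|,$$

and define $|B\rangle$ likewise for futures. By polarization these span $X^*$ and $X$. Positivity of $W$ gives $Z_n(A,B)\ge0$. Let $\mathcal C$ be the closed convex cone generated by all $\langle A|\hat T^j$, $j\in\mathbb Z$. Call $v$ *positive* if $\varphi v\ge0$ for all $\varphi\in\mathcal C$.

Fix a rapidly decreasing $y^+$ and a single-branch configuration $k_0$, and set $\kappa_0=(k_0,0)$. Let $A_n$ be $A$ placed at $-n$ and followed by $\nu$ on $[-n,n)$. Obtain $A_n'$ from it by multiplying by $e^{y^+\cdot k}$ and inserting the kicks $k_0$. The insertion multiplies $W(\kappa)$ by $W(\kappa_0)e^{-\kappa C\kappa_0}$. Consequently, for complex $w$,

$$r^{-2n}\langle A_n+wA_n'|\hat T^{-n}=\langle A|\hat T^n\,\Gamma(w)+O(n^{-\infty}),\tag{16}$$

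$$\Gamma(w)=1+wG_1+\bar wG_2+|w|^2G_3,\qquad G_1=W(\kappa_0)\,G[(y^+,0)-C\kappa_0].$$

Here $G_2$ and $G_3$ come from modifying the other branch and both branches. To check (16), append $n^2$ cells and a future, and evaluate the resulting sum once by (13) and once by (14). The error in (13) is then $O(e^{cn-\epsilon n^2})$.

Call $\varphi$ *regular* if $\varphi\Gamma(w)\in\mathcal C$ for all $w,y^+,k_0$. Regular functionals form a closed convex cone. We claim that

$$\varphi\neq0\text{ regular},\quad v\ne0\text{ positive}\quad\Longrightarrow\quad\varphi v>0.\tag{17}$$

Suppose $\varphi v=0$. Since $\varphi\Gamma(w)v\ge0$ for all small $w$, we get $\varphi G_1v=0$. Thus $\varphi G[y]v=0$ for arbitrary $y^+$ and for $y^-=-C^{-+}k_0$. Analyticity and continuity extend this to the closed complex span of these $y^-$. Steps 1 and 2 now give a contradiction.

*Step 4. Simplicity.* The series $\sum_nz^nr^{-n}Z_n(A,B)$ have nonnegative coefficients. Their poles on the unit circle therefore have order at most that of the pole at $z=1$. So $\hat T|_X$ has a Jordan block of maximal size $j+1$ at the eigenvalue $1$.

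Suppose $j\ge1$, and let $\mathcal N=\lim_{z\uparrow1}(1-z)^{j+1}\sum_nz^n\hat T^n$ on $X$. Then $\mathcal N\ne0$, $\hat T\mathcal N=\mathcal N$ and $\mathcal N^2=0$. Each $\langle A|\mathcal N$ is regular by (16), and each $\mathcal N|B\rangle$ is positive by (13). Both can be chosen nonzero, yet their pairing vanishes. This contradicts (17).

Hence $\hat T|_X$ is diagonalizable, and $\hat T^{n_i}\to1$ on $X$ along some sequence $n_i\to\infty$. By (16) all of $\mathcal C$ is regular, and by (13) every $|B\rangle$ is positive.

If $\dim X\ge2$, take independent positive vectors $v_1,v_2$. Let $t$ be the minimum of $\varphi v_1/\varphi v_2$ over the unit sphere of $\mathcal C$, which exists by (17). Then $v_1-tv_2$ is positive and nonzero, but the minimizer annihilates it. This again contradicts (17). So $r$ is a simple eigenvalue, and the rest of the spectrum lies in a smaller disc.

*Step 5. The amplitude does not vanish.* Write $\tau=n+\vartheta$ with $\vartheta\in[0,1]$. Insert in (6) fields $y$ and $y'$ that decay away from $0$ and from $\tau$. The expansion in the $E_j$, together with (9), gives uniformly in $\vartheta$

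$$\Xi_\tau[y+y']=r^n\big(G_-[y]\,G_+[y']+o(1)\big).$$

The factors $G_-\in X^*$ and $G_+\in X$ are the one-sided products built from the half-line kernels. By dominated convergence, $G_+$ is continuous in $\vartheta$.

Suppose $G_-[0]G_+[0]=0$ for some $\vartheta$. Modify $\nu$ near both ends as in Step 3, and apply the Cauchy–Schwarz inequality for $W_I$ to the modified and unmodified measures. This gives $G_-[y]G_+[y']=0$ for all fields so produced. Since $\dim X=1$, one factor vanishes on all these fields, and by Step 1 on $\mathcal Y\times\mathcal Y$.

Say this factor is $G_-$. As in Step 2, empty $(0,g)$ and take $y=-C\xi$ beyond $g$. The resulting functional is zero. However, multiplied by $r^g$ it tends to $\langle\xi|/W(\xi)$ by (9), and this is nonzero for some $\xi$. The case of $G_+$ is the same, with $|\zeta\rangle$. We conclude that

$$\ln\Xi_\tau=\tau\ln r(\theta)+O(1).\tag{18}$$

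The limit in (2) therefore exists and equals $\mathcal G_0+\ln r$.

***Symmetry.—*** For complex $\theta$ near an interior point of $\Theta$, the off-diagonal entries of (10) merely acquire conjugate phases. The Hermitian parts of $\hat D$ and $\hat C$ remain nonnegative, so $|W|\le1$ still holds. Hence $T$ is holomorphic in $\theta$, and so is its simple eigenvalue $r$. For real $\theta$ both are continuous on all of $\Theta$. By (11), $\mathcal G_0$ has the same regularity.

The replacement $\theta_a\to\beta_a-\theta_a$ sends $\hat D(\omega)$ to $\hat D(-\omega)$, and so $C(s)$ to $C(-s)$. Time reflection preserves $m$ and exchanges pasts with futures. By (13), $r$ is the largest growth rate of the $Z_n(\xi,\zeta)$, so it is unchanged. By (11), so is $\mathcal G_0$.

The replacement $\theta\to\theta+t(1,1)$ conjugates $\hat D$ by $\mathrm{diag}(1,e^{-t\omega})$. This leaves $\mathcal G_0$ unchanged. For small imaginary $t$ it translates one branch in time relative to the other. After the end cells are absorbed into the past and future, $Z_n(\xi,\zeta)$ at $\theta$ becomes an integral of sums $Z_{n-2}(\xi',\zeta')$ at $\theta+t(1,1)$.

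Choose $\langle\xi|\zeta\rangle\neq0$ and apply (13) to both sides. The two leading eigenvalues must coincide. By analyticity they coincide for real $t$ as well.

Thus $\mathcal G_0+\ln r$ is an analytic function $\mathcal G$ of $\theta_R-\theta_L$, and this difference covers $(-\beta_L,\beta_R)$. This proves (2). The function $\mathcal G$ is convex as a limit of convex functions, and (5) gives $\mathcal G(0)=0$.

***Positivity of the current.—*** It remains to exclude $\mathcal G\equiv0$, which would make (1) empty. We do this by sending a large pulse through the chain at a random time.

Suppose $\mathcal G\equiv0$. By (11) and (18), $\ln Z_\tau(\theta)-\ln Z_\tau(\theta/2)=O(1)$. Then (5) bounds $\ln Z_\tau(\theta)$ from above. Choose $\theta_a=t-\epsilon\beta_a$ in the interior of $\Theta$, with $\epsilon>0$. For any state $\rho'$ put $\Delta_a=\mathrm{Tr}\,\rho'(H_a(\tau)-H_a)$. The Gibbs variational principle and the Golden–Thompson inequality give

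$$\epsilon\sum_a\beta_a\Delta_a-t\sum_a\Delta_a\le S(\rho'\|\rho)+\ln Z_\tau(\theta),\tag{19}$$

where $S$ is the relative entropy.

Let $\rho_j$ be $\rho$ with the left bath displaced so that its mean free force is $\alpha f(s-s_j)$. Here $\alpha\ge1$, and $f\ne0$ is real with a smooth Fourier transform, compactly supported away from zero. Take $n$ equally spaced times $s_j$ in $[\tau/3,2\tau/3]$, and let $\rho'=n^{-1}\sum_j\rho_j$.

The Gaussian trace $\mathrm{Tr}\,\rho_i\rho_j\rho^{-1}$ is the exponential of a bilinear overlap of the two displacements. For $i\ne j$ this overlap vanishes as $\tau\to\infty$, by the Riemann–Lebesgue lemma. Hence

$$S(\rho'\|\rho)\le\ln\mathrm{Tr}\,\rho'^2\rho^{-1}\longrightarrow\ln[1+(e^{c\alpha^2}-1)/n].$$

In the state $\rho_j$, each linear observable is the sum of two parts. One is the classical harmonic response to the pulse, with chain component $z(s)$. The other evolves from $\rho$ in the potential $V(x+z(s))$. Inserting this in (4), we find three contributions to $\sum_a\beta_a\Delta_a$.

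1. The classical part tends to $\mathcal AE\alpha^2$, where $E\propto\int\omega J_R|G^r_{N1}\hat f|^2d\omega$ is the transmitted energy. It is positive because the corner cofactor of the tridiagonal matrix is nonzero.
2. The cross terms are $O(\alpha)$, since the classical fields are integrable in time and the other means are uniformly bounded.
3. The remaining part is at least $-\beta_0$ times the corresponding change of $\langle H_0\rangle$, by positivity of relative entropy. It is thus bounded below uniformly in $\alpha$.

The classical fields at the chain vanish at times $0$ and $\tau$ as $\tau\to\infty$. Energy conservation therefore bounds $\sum_a\Delta_a$ independently of $\alpha$.

Letting $\tau\to\infty$ and then $n\to\infty$ in (19) gives $\mathcal AE\alpha^2\le c(1+\alpha)$. This is false for large $\alpha$.

So $\mathcal G$ is convex, analytic and not identically zero, with $\mathcal G(0)=\mathcal G(\mathcal A)=0$. It is therefore strictly convex, and $\bar q=-\mathcal G'(0)>0$. Jensen's inequality applied to (2) gives

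$$\limsup\langle Q_L\rangle/\tau\le\bar q\le\liminf\langle Q_R\rangle/\tau.$$

Since $\langle Q_L-Q_R\rangle=O(1)$, the mean current is $\bar q$. This completes (i) and (ii).

***Distribution of heat.—*** By strict convexity and symmetry, $-\mathcal G'$ maps $(-\beta_L,\beta_R)$ onto $(-q_*,q_*)$. Given $q=-\mathcal G'(\chi)$, choose an interior point $\theta$ with $\theta_R-\theta_L=\chi$, and tilt the law by $e^{\theta_LQ_L-\theta_RQ_R}$.

The limit (2) is differentiable at $\theta$. Chernoff's bound thus shows that $(Q_L,Q_R)/\tau$ concentrates at $(q,q)$ under the tilted law. Undoing the tilt gives (3), with $h(q)=\mathcal G(\chi)+\chi q$. This is the local Gärtner–Ellis argument [17]. Tilting along the edges $\theta_L=0$ and $\theta_R=0$ gives the statements for $Q_R$ and $Q_L$ alone. Finally,

$$h(-q)=\inf_\chi[\mathcal G(\mathcal A-\chi)-\chi q]=h(q)-\mathcal Aq,$$

which proves (iii). In particular, the heat measured in the cold bath alone obeys the SSFT for all $|q|<\bar q$.

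***Summary.—*** The fluctuation theorem that Saito and Dhar found for the quantum harmonic chain survives a bounded anharmonicity of any strength, at any reservoir coupling. The long-time limit that general derivations assume exists for these chains. It is analytic on the whole interval $-\beta_L<\chi<\beta_R$, so there is no dynamical phase transition in this range, even when the potential has deep metastable wells.

The proof does not cover unbounded anharmonicities such as a pure quartic term, or reservoirs with power-law memory. Nor does it determine the distribution outside the stated ranges, where energy stored in the junction can change the tails even classically [18].

---

[1] D. J. Evans, E. G. D. Cohen and G. P. Morriss, Phys. Rev. Lett. **71**, 2401 (1993); G. Gallavotti and E. G. D. Cohen, *ibid.* **74**, 2694 (1995); J. L. Lebowitz and H. Spohn, J. Stat. Phys. **95**, 333 (1999).

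[2] L. Rey-Bellet and L. E. Thomas, Ann. Henri Poincaré **3**, 483 (2002).

[3] K. Saito and A. Dhar, Phys. Rev. Lett. **99**, 180601 (2007).

[4] B. K. Agarwalla, B. Li and J.-S. Wang, arXiv:1111.6182.

[5] J. Kurchan, cond-mat/0007360; C. Jarzynski and D. K. Wójcik, Phys. Rev. Lett. **92**, 230602 (2004).

[6] D. Andrieux, P. Gaspard, T. Monnai and S. Tasaki, arXiv:0811.3687.

[7] H. Li, B. K. Agarwalla, B. Li and J.-S. Wang, arXiv:1210.2798.

[8] L. Nicolin and D. Segal, arXiv:1106.0353; E. Aurell, B. Donvil and K. Mallick, arXiv:1911.00427.

[9] W. De Roeck, arXiv:0704.3400.

[10] T. Benoist, L. Bruneau, V. Jakšić, A. Panati and C.-A. Pillet, arXiv:2411.14841, and their review arXiv:2610.40463.

[11] H. Maassen, J. Stat. Phys. **34**, 239 (1984); F. Fidaleo and C. Liverani, *ibid.* **97**, 957 (1999); H. Maassen and D. Botvich, arXiv:2607.03235.

[12] R. P. Feynman and F. L. Vernon, Ann. Phys. **24**, 118 (1963); M. P. A. Fisher and W. Zwerger, Phys. Rev. B **32**, 6190 (1985).

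[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] D. Ruelle, Commun. Math. Phys. **9**, 267 (1968); L.-S. Young, Ann. Math. **147**, 585 (1998); O. Sarig, Invent. Math. **150**, 629 (2002).

[15] I. Gohberg, S. Goldberg and M. A. Kaashoek, *Classes of Linear Operators*, Vol. I (Birkhäuser, 1990), Sec. XI.8.

[16] D. E. Evans and R. Høegh-Krohn, J. London Math. Soc. **17**, 345 (1978).

[17] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998), Sec. 2.3.

[18] R. van Zon and E. G. D. Cohen, Phys. Rev. Lett. **91**, 110601 (2003); P. Visco, J. Stat. Mech. P06006 (2006).
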